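# Gridless compressive ghost imaging with an optimal number of measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an object which transmits light through $K$ of the $N$ spatial modes of a pseudothermal source can be recovered from $O(K\ln(eN/K))$ bucket measurements. Up to a constant factor, no fixed set of patterns allows stable recovery from fewer. The reconstruction is a least-squares fit under a positivity constraint, and needs no pixel grid, sparse basis or tuning parameter. The proof accounts for the spatial correlations of speckle. It covers point objects at arbitrarily small separations, for which the best previous guarantee with random measurements was $O(K\ln^2N)$, in one dimension.

---

Ghost imaging (GI) forms a picture of an object from the total light it transmits under a sequence of known illumination patterns. It was first realized with entangled photons [1], and is now commonly performed with speckle from a diffuser or a spatial light modulator (SLM) [2]. Katz, Bromberg and Silberberg [3] showed experimentally that *compressed sensing* (CS) shortens the acquisition about tenfold. They minimized an $L_1$-norm in the discrete cosine transform (DCT) basis, and invoked the estimate $M\sim K\ln(N/K)$ for the number of measurements. That estimate, however, refers to ideal random projections of a vector which is sparse in a fixed basis. Speckle is positive and spatially correlated, and real objects do not lie on a grid. The difference matters, since compressive GI can resolve details smaller than a speckle [4], with results that depend on the discretization [5].

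Existing theory covers part of this gap. Leblanc *et al.* [6] described speckle measurements as quadratic forms of a matrix, and proved recovery of images which are sparse on a grid. Off the grid, $O(K\ln N)$ ideal Gaussian projections suffice for $K$ well separated points [7]. Without separation, the task is to recover a Toeplitz or Hankel matrix of rank $K$. For quadratic measurements the first guarantee was $O(K\ln^{10}N)$ [8], which Huang and Li [9] lowered to $O(K\ln^2N)$. To our knowledge this is the best available order, even for Gaussian projections [10,11]. These bounds are one-dimensional, and they promise no compression once $K$ exceeds $N/\ln^2N$.

Here we lower the requirement to $O(K\ln(eN/K))$ for two-dimensional speckle, and show that this order cannot be improved. Compression therefore persists until $K$ is a fixed fraction of $N$. The main step is an expansion of the object in beams focused from pairs of sub-apertures. It is a finite, weighted version of a construction from the theory of trace-class Hankel operators, due to Peller and Rochberg and later extended to several variables [12]. We combine it with the small-ball method [13], which was also used in Ref. [9].

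We consider a source of $N=n^2$ cells, labeled by $u\in\{1,\dots,n\}^2$. It is illuminated by a centered beam of amplitude $s_u\propto\exp(-|u-u_0|^2/\omega^2)$, with $\sum_us_u^2=1$. The waist $1\le\omega\le\infty$ is arbitrary, and $\omega=\infty$ is a uniform beam, for which $N$ speckles cover the field of view. In realization $r$ each cell multiplies the field by an independent factor $g_{r,u}$. This is either a uniform random phase (an SLM) or a standard circular Gaussian variable (a diffuser). Different realizations are independent. The far-field intensity is

$$I_r(x)=|a(x)^*g_r|^2,\qquad a_u(x)=s_ue^{-2\pi i\,u\cdot x},$$

where $x\in[0,1)^2$ spans one period of the diffraction pattern and $*$ is the conjugate transpose. The object $T$, which absorbs the diffraction envelope of a single cell, is any finite nonnegative measure. With detector noise $\eta_r$, the bucket signals are

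$$B_r=g_r^*Ag_r+\eta_r,\qquad A=\int a(x)a(x)^*\,dT(x),\qquad r=1,\dots,M. \tag{1}$$

The matrix $A$ holds everything that this source can reveal about the object. It is positive semidefinite, and lies in the space $\mathcal H$ of matrices of the form

$$\Delta_{uv}=s_us_v\,t(u-v).$$

The Frobenius norm of such a matrix is given by $\|\Delta\|_F^2=\sum_kw(k)|t(k)|^2$, where $w(k)=\sum_{u-v=k}s_u^2s_v^2$ is the optical transfer function. The diffraction-limited image is $a(x)^*Aa(x)$. Its error is controlled by the error in $A$, because $\int|a^*\Delta a|^2dx\le\int\|\Delta a\|^2dx\le\max_us_u^2\,\|\Delta\|_F^2$.

The eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ of $A$ are the transmissions of the object's eigenchannels. In place of sparsity in a chosen basis, we use the light carried outside the $K$ strongest channels:

$$\tau_K=\sum_{j>K}\lambda_j .$$

For $K$ points $\tau_K=0$, wherever they are placed. The channels depend on the object, and neither they nor $K$ need to be known.

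The reconstruction is the semidefinite program

$$\hat A=X\ \text{minimizing}\ \sum_{r=1}^M(B_r-g_r^*Xg_r)^2\ \ \text{over}\ X\in\mathcal H,\ X\succeq0, \tag{2}$$

which has $(2n-1)^2$ real unknowns. Positivity is known to replace regularization in other problems [14], and a similar Toeplitz program was studied numerically in Ref. [15]. Below, $C$ and $c$ denote positive absolute constants which may change from line to line. Our main result is the following.

*Let $1\le K\le N$ and*

$$M\ge CKL,\qquad L=\ln(eN/K). \tag{3}$$

*With probability at least $1-e^{-cM}$ over the patterns, simultaneously for all objects and all noise values,*

$$\|\hat A-A\|_F\le\frac{\tau_K}{\sqrt K}+C\eta_{\rm rms},\qquad \eta_{\rm rms}^2=\frac1M\sum_r\eta_r^2. \tag{4}$$

The same bound holds for every positive semidefinite $\hat A\in\mathcal H$, once its rms residual is added to $\eta_{\rm rms}$. It thus applies also to a nonnegative fit on a pixel grid, however fine the grid.

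Random noise is suppressed further. We write $[Z]_q=(\mathbb E|Z|^q)^{1/q}$.

*Fix an object. Suppose that the pairs $(g_r,\eta_r)$ are independent and identically distributed (i.i.d.), with $\mathbb E(\eta_r|g_r)=0$ and $[\eta_r]_q\le\sigma q$ for all $q\ge2$. If Eq. (3) holds and $M\ge8L^3$, then with probability at least $1-e^{-cM}-e^{-2L}$,*

$$\|\hat A-A\|_F\le\frac{\tau_K}{\sqrt K}+C\sigma\sqrt{\frac{KL}{M}}. \tag{5}$$

To prove these statements we begin with the statistics of one measurement. Let $\rho(\Delta)=\|\Delta\|_F+|{\rm tr}\,\Delta|$. For any matrix $\Phi$, any Hermitian $\Delta\in\mathcal H$ and any $q\ge2$,

$$[g^*\Phi g-{\rm tr}\,\Phi]_q\le Cq\|\Phi\|_F,\qquad \mathbb E(g^*\Delta g)^2\ge\tfrac14\rho(\Delta)^2. \tag{6}$$

For Gaussian $g$, we diagonalize the Hermitian and anti-Hermitian parts of $\Phi$ separately. Each gives a weighted sum of independent centered exponential variables, and the first bound is Bernstein's inequality. For random phases, only the off-diagonal part $\Phi^\circ$ contributes. Averaging the Gaussian form of $\Phi^\circ$ over the moduli gives $\pi/4$ times the phase-only form, so Jensen's inequality transfers the bound.

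For the second bound, the products $\bar g_ug_v$ with $u\ne v$ are orthonormal, and are orthogonal to every $|g_{u'}|^2$. Hence $\mathbb E(g^*\Delta g)^2\ge({\rm tr}\,\Delta)^2+\|\Delta^\circ\|_F^2$. The diagonal entries $s_u^2t(0)$ have a common sign, so their squares sum to at most $({\rm tr}\,\Delta)^2$. The second moment is therefore at least $\max\{({\rm tr}\,\Delta)^2,\|\Delta\|_F^2\}\ge\rho^2/4$.

We now turn to the sub-aperture expansion. We will construct matrices $\Phi_\alpha$, indexed by a set of total measure at most $4N$, such that every $\Delta\in\mathcal H$ can be written as

$$\Delta=\int d(\alpha)\,\Phi_\alpha\,d\alpha,\qquad\|\Phi_\alpha\|_F\le C,\qquad\|d\|_2\le15\|\Delta\|_F,\qquad\|d\|_1\le225\|\Delta\|_*. \tag{7}$$

Here $\|d\|_q^q=\int|d|^qd\alpha$, and the trace norm $\|\Delta\|_*$ is the sum of the singular values. Thus every matrix with few channels has a small $L_1$-norm in one fixed dictionary.

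Consider first one dimension. For $y\in\{1,\frac32,2,\dots,n\}$ define a width and a sub-aperture by

$$\ell(y)=\min(y,\,n+1-y,\,\omega),\qquad J_y=\{j\in\mathbb Z:|j-y|\le\ell(y)/2\}.$$

Then $\ell\ge1$, $|\ell(y)-\ell(y')|\le|y-y'|$, $J_y\subset\{1,\dots,n\}$, and $\ell(y)/2\le|J_y|\le2\ell(y)$. Let $\alpha=(y,x)$ and $\int d\alpha=\sum_y\int_0^1dx$. Let $\psi_\alpha$ be the unit vector with entries $|J_y|^{-1/2}e^{-2\pi iux}$ for $u\in J_y$ and zero elsewhere. Define $\varphi_\alpha$ in the same way on the mirror image $n+1-J_y$. These are two beams focused on $x$ from opposite sides of the source.

The sub-apertures overlap boundedly. If $j\in J_y$, then $\frac23\ell(j)\le\ell(y)\le2\ell(j)$, and so $|y-j|\le\ell(j)$. At most $5\ell(j)$ values of $y$ qualify, each with $|J_y|\ge\ell(j)/3$. Integration over $x$ removes the off-diagonal entries of $\psi_\alpha\psi_\alpha^*$, and therefore

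$$\int\psi_\alpha\psi_\alpha^*\,d\alpha\preceq15\,\mathbb 1,\qquad\int\varphi_\alpha\varphi_\alpha^*\,d\alpha\preceq15\,\mathbb 1. \tag{8}$$

As coefficients we take the interference terms of the two beams,

$$d(\alpha)=\varphi_\alpha^*\Delta\psi_\alpha=\sum_k\nu_y(k)\,t(k)\,e^{2\pi ikx},\qquad\nu_y(k)=\frac1{|J_y|}\sum_{\substack{j,j'\in J_y\\ j+j'=n+1-k}}s_js_{j'} .$$

They capture every spatial frequency $|k|<n$, in the sense that

$$D(k)\equiv\sum_y\nu_y(k)^2\ge c\,w(k). \tag{9}$$

To verify Eq. (9), put $z=(n+1-k)/2$ and $\ell=\ell(z)$. For $j+j'=2z$ the beam profile gives $s_js_{j'}=h\,e^{-2(j-z)^2/\omega^2}$, where $h$ depends only on $z$. There are fewer than $2\min(z,n+1-z)$ such pairs, and $\sum_je^{-4(j-z)^2/\omega^2}\le1+\omega\sqrt\pi/2\le2\omega$. Hence $w(k)\le2h^2\ell$.

On the other hand, at least $\ell/3$ values of $y$ satisfy $|y-z|\le\ell/6$. For each of them, $J_y$ contains at least $\ell/4$ ordered pairs $(j,2z-j)$ with $|j-z|\le\ell/2$. Indeed, if $\ell<3$ then $y=z$, and $J_z$ is symmetric about $z$. If $\ell\ge3$, the bound $\ell(y)\ge5\ell/6$ shows that $J_y$ contains all integers within $\ell/4$ of $z$. Each such pair has $s_js_{j'}\ge he^{-1/2}\ge h/2$, while $|J_y|\le3\ell$. Thus $\nu_y(k)\ge h/24$ and $D(k)\ge(\ell/3)(h/24)^2$, which proves Eq. (9).

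In two dimensions we take products of the sub-apertures. The quantities $|J_y|$, $\nu_y$, $w$ and $D$ all factorize. Equation (9) remains valid, the constant in Eq. (8) becomes $225$, and the total measure is $(2n-1)^2\le4N$. Let $\Phi_\alpha\in\mathcal H$ be the matrix defined by

$$t_\alpha(k)=\nu_y(k)\,e^{-2\pi ik\cdot x}/D(k).$$

Integrating over $x$ and summing over $y$ gives $\int d(\alpha)t_\alpha(k)\,d\alpha=t(k)$, which is the expansion in Eq. (7).

It remains to check the three norms. If $m_y(k)$ is the number of terms in $\nu_y(k)$, the Cauchy–Schwarz inequality gives $\nu_y(k)^2\le m_y(k)w(k)/|J_y|^2$. Since $\sum_km_y(k)=|J_y|^2$, Eq. (9) yields

$$\|\Phi_\alpha\|_F^2=\sum_k\frac{w(k)\nu_y(k)^2}{D(k)^2}\le C\sum_k\frac{\nu_y(k)^2}{w(k)}\le C.$$

Equation (8) gives $\|d\|_2^2\le\int\|\Delta\psi_\alpha\|^2d\alpha\le225\|\Delta\|_F^2$. Together with Cauchy–Schwarz, it also gives $\int|\varphi_\alpha^*f|\,|f'^*\psi_\alpha|\,d\alpha\le225$ for any unit vectors $f,f'$. Applying this to each term of the singular value decomposition of $\Delta$ bounds $\|d\|_1$, and completes the proof of Eq. (7).

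Next we bound the fluctuations of the measurements, uniformly over the set

$$\mathcal C=\{\Delta\in\mathcal H:\ \Delta=\Delta^*,\ \rho(\Delta)=1,\ \|\Delta\|_*\le5\sqrt K\}.$$

Write $Z_r=g_r^*\Delta g_r$, $p=2L$ and $W=\sup_{\mathcal C}|\sum_r\varepsilon_rZ_r|$. The multipliers $\varepsilon_r$ are either independent random signs, in which case we set $\sigma=1$, or the noise values $\eta_r$ of Eq. (5). In both cases we claim that

$$[W]_p\le C\sigma\sqrt{KLM}. \tag{10}$$

By Eq. (7),

$$\sum_r\varepsilon_rZ_r={\rm tr}\,\Delta\sum_r\varepsilon_r+\int d(\alpha)\,\xi(\alpha)\,d\alpha,\qquad\xi(\alpha)=\sum_r\varepsilon_r(g_r^*\Phi_\alpha g_r-{\rm tr}\,\Phi_\alpha).$$

Latała's inequality [16], after symmetrization, states that for i.i.d. centered variables $Y_r$ and $M\ge p\ge2$,

$$\Big[\sum_{r=1}^MY_r\Big]_p\le C\sup_{2\le q\le p}\frac pq\Big(\frac Mp\Big)^{1/q}[Y_1]_q .$$

For random signs, Eq. (6) shows that the terms of $\xi(\alpha)$ have $[Y_1]_q\le Cq$, so $[\xi(\alpha)]_p\le C\sqrt{pM}$. For noise, Cauchy–Schwarz gives $[Y_1]_q\le C\sigma q^2$. In that case $M/p\ge p^2\ge q^2$, so $q(M/p)^{1/q-1/2}\le q^{2/q}\le3$, and $[\xi(\alpha)]_p\le C\sigma\sqrt{pM}$. The same bounds hold for $\sum_r\varepsilon_r$.

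For $\Delta\in\mathcal C$, Hölder's inequality and Eq. (7) give

$$\Big|\int d\,\xi\,d\alpha\Big|\le\|d\|_1^{1-2/p}\|d\|_2^{2/p}\|\xi\|_p\le CK^{1/2-1/p}\|\xi\|_p .$$

Moreover $\mathbb E\|\xi\|_p^p\le4N(C\sigma\sqrt{pM})^p$. Our choice of $p$ makes $(4N/K)^{1/p}\le2\sqrt e$, and Eq. (10) follows.

We can now show that no matrix in $\mathcal C$ escapes detection. Let $F(z)=\min(|z|,1)$. On $\mathcal C$, Eq. (6) gives $\mathbb EZ_r^2\ge1/4$ and $\mathbb EZ_r^4\le C$. The Paley–Zygmund inequality then gives $\mathbb EF(Z_r)\ge c_0$ for an absolute $c_0>0$. Let

$$R=\sup_{\mathcal C}\Big|\frac1M\sum_rF(Z_r)-\mathbb EF(Z_1)\Big| .$$

Since $F$ is 1-Lipschitz and $F(0)=0$, symmetrization and contraction [17] give $\mathbb ER\le4\,\mathbb EW/M$, with random signs as multipliers. By Eq. (10) this is at most $c_0/4$ when the constant in Eq. (3) is large enough. Replacing one pattern changes $R$ by at most $1/M$. The bounded-differences inequality [17] therefore gives $R\le c_0/2$, except with probability $e^{-c_0^2M/8}$. On this event

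$$\frac1M\sum_r|g_r^*\Delta g_r|\ge\frac{c_0}2\quad\text{for all }\Delta\in\mathcal C. \tag{11}$$

The last step uses positivity. Let $\Delta=\hat A-A$ and $\rho=\rho(\Delta)$. Since $\Delta\succeq-A$, the $j$th lowest eigenvalue of $\Delta$ is at least $-\lambda_j$. The moduli of its $K$ most negative eigenvalues sum to at most $\sqrt K\|\Delta\|_F$, and those of the other negative eigenvalues to at most $\tau_K$. The trace norm is the trace plus twice the total of these moduli, so

$$\|\Delta\|_*\le2\sqrt K\rho+2\tau_K. \tag{12}$$

If $\rho\le\tau_K/\sqrt K$, both results already hold. Otherwise $\Delta/\rho\in\mathcal C$, and Eq. (11) shows that the rms value of $Z_r$ is at least $c_0\rho/2$. The residuals of $\hat A$ are $\eta_r-Z_r$, so this rms value is at most $\eta_{\rm rms}$ plus the rms residual. For the minimizer the residual is at most $\eta_{\rm rms}$, which proves Eq. (4).

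Minimality also implies $\sum_rZ_r^2\le2\sum_r\eta_rZ_r$. Hence $c_0^2M\rho^2/4\le2\rho W$, with the noise values as multipliers. By Markov's inequality $W\le e[W]_p$ except with probability $e^{-2L}$, and Eq. (10) proves Eq. (5).

To show that the number of measurements is optimal, we adapt a packing argument [18] to nonnegative objects. Take a uniform beam, and objects supported on the $N$ sites $x\in\{0,\frac1n,\dots,\frac{n-1}n\}^2$. The vectors $a(x)$ at these sites are orthonormal, so the eigenvalues of $A$ are the site transmissions. Suppose that some fixed linear map $\mathcal M$ into $\mathbb R^M$, followed by any reconstruction, has noiseless error at most $C_0\tau_K/\sqrt K$ for all these objects.

For $K<N$ there exist at least $(N/4K)^{K/2}$ sets $S$ of $K$ sites, any two of which share fewer than $K/2$ sites [18]. Let $V$ be the image under $\mathcal M$ of the unit $L_1$ ball, and let $\delta=1/(C_0+2)$. All the points $\mathcal M1_S$ lie in $KV$. By comparing volumes, at most $(1+2/\delta)^M$ points of $KV$ can be pairwise more than $\delta K$ apart in the norm whose unit ball is $V$.

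If the number of sets exceeded this, we would have $\mathcal M(1_S-1_{S'})=\mathcal Mf$ for some $S\ne S'$ and some $f$ with $\|f\|_1\le\delta K$. Split $f=f_+-f_-$ into positive and negative parts. The nonnegative objects $1_S+f_-$ and $1_{S'}+f_+$ give identical data, and their values of $\tau_K$ sum to at most $\delta K$. Their distance is therefore at most $C_0\delta\sqrt K$. But on $K$ sites where $1_S$ and $1_{S'}$ differ, their $L_1$ distance is at least $(1-\delta)K$. Their distance is thus at least $(1-\delta)\sqrt K$, a contradiction. Consequently

$$M\ge\frac{K\ln(N/4K)}{2\ln(2C_0+5)}. \tag{13}$$

Exact recovery on $K$ fixed sites also requires $M\ge K$. These two bounds together match Eq. (3) for every $K$. Specially designed measurements can recover noiseless one-dimensional data with $M=O(K)$ [19], but for $K\ll N$ Eq. (13) shows that they cannot be stable in the sense of Eq. (4).

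The noise term in Eq. (5) is optimal too, by the argument used for sparse regression [20]. Take Gaussian noise of variance $\sigma^2$, $K\le N/64$, and the objects $\beta1_S$. Any two have equal traces and are between $\beta\sqrt K$ and $\beta\sqrt{2K}$ apart. By Eq. (6), the relative entropy between their data distributions is at most $CM\beta^2K/\sigma^2$. For $\beta^2=c\sigma^2L/M$ this is below one eighth of the logarithm of the number of sets, and there are at least four sets. Fano's inequality then shows that any estimator errs by at least $c\sigma\sqrt{KL/M}$ on one of these objects, with probability at least $1/4$.

Equation (5) also covers photon counting. Let $B_r$ be Poisson distributed with mean $\mu_r=g_r^*Ag_r$, and let $b={\rm tr}\,A\ge1$ be the average count. Given the pattern, the Poisson distribution has $[\eta_r]_q\le C(\sqrt{q\mu_r}+q)$. Equation (6) gives $[\mu_r]_q\le Cqb$, so we may take $\sigma=C\sqrt b$. The noise error in the normalized matrix $A/b$ is then $C\sqrt{KL/(bM)}$. It depends on the exposure only through the expected total photon number $bM$.

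As a first example, consider $K$ points. Without noise Eq. (4) gives $\hat A=A$, and the positions follow as in Prony's method [21]. Assume that the vectors $a(x_j)$ remain linearly independent when restricted to $u\in\{1,\dots,n-1\}^2$. This holds for *all* distinct positions if $K\le n-1$, by Lagrange interpolation. It holds for almost all positions if $K\le(n-1)^2$, since a $K\times K$ minor is then a nonzero analytic function of the positions.

If $a(x)$ lies in the range of $A$, then $e^{-2\pi iu\cdot x}=\sum_j\gamma_je^{-2\pi iu\cdot x_j}$ for all $u$. Comparing neighboring values of $u$ and using independence gives $\gamma_j(e^{-2\pi ix_{j,m}}-e^{-2\pi ix_m})=0$ for both coordinates $m=1,2$. Hence $x$ is one of the $x_j$. The range of $A$ thus identifies the positions, and a linear system gives the strengths. Recovery is exact even if all the points lie within one speckle. In the presence of noise, our bounds control $A$ and the diffraction-limited image, while positions much closer than a speckle remain ill-conditioned.

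For extended objects, such as slits or letters, suppose that $T$ is confined to $K_0$ squares of side $1/n$. Their locations are unknown, and the gray levels inside them are arbitrary. In a square centered at $x_0$, the entry $a_u(x)$ equals $a_u(x_0)e^{-i\theta}$ up to a common phase, where $\theta=2\pi(u-u_0)\cdot(x-x_0)$ and $|\theta|\le\pi$. Expanding $e^{-i\theta}$ to order $m-1$ places $a(x)$ within $\pi^m/m!$ of a fixed subspace of dimension at most $m(m+1)/2$. Since $\tau_K\le{\rm tr}[(\mathbb 1-P)A]$ for every projector $P$ of rank at most $K$,

$$\tau_K\le\Big(\frac{\pi^m}{m!}\Big)^2{\rm tr}\,A\qquad\text{for }K=K_0\,\frac{m(m+1)}2 .$$

The number of measurements is thus set by the open area of the object, and the noiseless error falls faster than exponentially in $m$.

The proof also applies to the earlier reconstruction programs. These minimize a norm subject to an rms residual of at most $\eta_0\ge\eta_{\rm rms}$. For the trace norm, $A$ need not be positive. Let $P,P'$ project on its $K$ leading left and right singular vectors, let $Q,Q'$ be their complements, and let $\tau_K$ be the sum of the other singular values. From $\|P\hat AP'\|_*+\|Q\hat AQ'\|_*\le\|\hat A\|_*\le\|A\|_*$ we get $\|Q\Delta Q'\|_*\le\sqrt K\|\Delta\|_F+2\tau_K$. The remainder $\Delta-Q\Delta Q'$ has rank at most $2K$, so

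$$\|\Delta\|_*\le3\sqrt K\|\Delta\|_F+2\tau_K .$$

This replaces Eq. (12), and Eq. (4) follows with $\eta_0$ in place of $\eta_{\rm rms}$. The distribution of the measurements entered only through Eq. (6). That equation holds for the real sub-Gaussian model of Ref. [9] by the Hanson–Wright inequality, with constants depending on the sub-Gaussian norm. With the trace terms omitted, it also holds for the Gaussian projections of Ref. [10], whose square Hankel matrices become Toeplitz on reversing the rows. In both settings $K\ln^2N$ is therefore reduced to $K\ln(eN/K)$.

For $L_1$ minimization in the DCT basis, identify a Hermitian matrix in $\mathcal H$ with the real $(2n-1)\times(2n-1)$ image whose Fourier coefficients are $\sqrt{w(k)}\,t(k)$. This map is an isometry, and it sends $A$ to a low-pass image of the object. We use the orthonormal DCT basis as the $\Phi_\alpha$, and let $\tau_K$ be the $L_1$-norm of all but the $K$ largest coefficients. The coefficients of the error then obey $\|d\|_1\le2\sqrt K\|d\|_2+2\tau_K$. Equations (10) and (11) used the trace norm only to ensure $\|d\|_1\le C\sqrt K$, so Eq. (4) follows again. This case is close to general results on heavy-tailed measurements [22], and it justifies for correlated speckle the estimate quoted in Ref. [3].

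In conclusion, stable pseudothermal GI of objects with $K$ transmission channels requires on the order of $K\ln(eN/K)$ measurements, and a positivity-constrained fit attains this number. Neither the correlations of the speckle nor the absence of a grid or of a minimum separation costs more than a constant factor. The results are analytical, and the constants were not optimized, so they establish the scaling but do not predict a numerical threshold for a given setup. It would be useful to extend the sub-aperture expansion to hard circular pupils, to patterns which are correlated in time, and to three-dimensional objects.

---

[1] T. B. Pittman, Y. H. Shih, D. V. Strekalov, and A. V. Sergienko, Phys. Rev. A **52**, R3429 (1995).

[2] J. H. Shapiro, Phys. Rev. A **78**, 061802(R) (2008); Y. Bromberg, O. Katz, and Y. Silberberg, Phys. Rev. A **79**, 053840 (2009).

[3] O. Katz, Y. Bromberg, and Y. Silberberg, Appl. Phys. Lett. **95**, 131110 (2009); arXiv:0905.0321.

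[4] W. Gong and S. Han, Sci. Rep. **5**, 9280 (2015).

[5] B. Lochocki, K. Abrashitova, J. F. de Boer, and L. V. Amitonova, Opt. Express **29**, 3943 (2021).

[6] O. Leblanc, M. Hofer, S. Sivankutty, H. Rigneault, and L. Jacques, arXiv:2306.12698.

[7] R. Heckel and M. Soltanolkotabi, IEEE Trans. Inf. Theory **64**, 4001 (2018).

[8] Y. Chen, Y. Chi, and A. J. Goldsmith, IEEE Trans. Inf. Theory **61**, 4034 (2015).

[9] G. Huang and S. Li, arXiv:2407.03175.

[10] J.-F. Cai, X. Qu, W. Xu, and G.-B. Ye, Appl. Comput. Harmon. Anal. **41**, 470 (2016).

[11] X. Wu, J.-F. Cai, Z. Xu, and Z. Yang, arXiv:2610.18032.

[12] V. V. Peller, *Hankel Operators and Their Applications* (Springer, 2003), Chap. 6; R. Rochberg, Integral Equations Operator Theory **10**, 187 (1987); K. Bampouras and K.-M. Perfekt, arXiv:2409.04184, and the work of L. Peng cited there.

[13] V. Koltchinskii and S. Mendelson, Int. Math. Res. Not. **2015**, 12991 (2015).

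[14] M. Slawski and M. Hein, arXiv:1205.0953; M. Kabanava, R. Kueng, H. Rauhut, and U. Terstiege, arXiv:1507.07184.

[15] Y. Li, Y. Sun, and Y. Chi, arXiv:1602.02737.

[16] R. Latała, Ann. Probab. **25**, 1502 (1997).

[17] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chaps. 6 and 11.

[18] S. Foucart, A. Pajor, H. Rauhut, and T. Ullrich, J. Complexity **26**, 629 (2010).

[19] H. Qiao and P. Pal, IEEE Trans. Signal Process. **65**, 2221 (2017).

[20] G. Raskutti, M. J. Wainwright, and B. Yu, IEEE Trans. Inf. Theory **57**, 6976 (2011).

[21] S. Kunis, T. Peter, T. Römer, and U. von der Ohe, Linear Algebra Appl. **490**, 31 (2016).

[22] G. Lecué and S. Mendelson, J. Eur. Math. Soc. **19**, 881 (2017).
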